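# Permanent Vortex Rings on Boundary-Pumped Arrays of Nonlinear Oscillators at Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved that a three-dimensional array of coupled oscillating circuits with a symmetric nonlinear capacitance, driven at its boundary, has an exponentially stable periodic regime with a quasi-uniform resonant background. The result concerns the full equations of motion. It holds for any coupling constant and any pump frequency below the linear resonance. The damping must be weak and dominated by the coils, and the pump waveform may need an arbitrarily small correction. If the pump is strong enough and its phase varies enough along the boundary, the regime contains closed vortex filaments with an infinite lifetime. On an array of linear size $N$, the number of rings around a lattice line equals the pump phase difference between its ends divided by $2\pi$, with a mean error $O(\ln^2N)$.

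---

A defocusing wave field with a nonzero background supports quantized vortices, which in three dimensions take the form of filaments [1]. Similar objects exist on lattices of oscillators. Their analytical theory mostly rests on continuation from the limit of uncoupled sites [2–6]. It therefore requires weak links, and it usually deals with conservative lattices or with the discrete nonlinear Schrödinger equation (DNSE).

In a real array, vortices decay together with their background unless the losses are compensated [7, 8]. Ruban proposed to supply energy through the boundary and simulated this scheme on two-dimensional electric networks [9]. In the three-dimensional simulations [10], which are the starting point of this work, he observed long-lived filaments, often groups of rings, and located the favorable parameters qualitatively. For symmetric capacitors, his runs reached the coupling constant $c=2$ and the detuning $\delta=-0.32$.

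Three questions remain. Can such filaments live forever? How far can the coupling and the detuning be increased before parametric resonances destroy every such regime? What sets the number of rings?

In this work, these questions are answered for the network of [10] with symmetric capacitors and sufficiently weak damping. Vortex regimes are obtained as attractors for all $c>0$ and $-1<\delta<0$, and the rings are counted. To our knowledge, this is the first existence and stability proof for vortices in this network.

Several tools are classical. We use the dual action of Clarke and Ekeland [11] and Krein's central stability zone [12]. The idea that an antiperiodic minimizer of the dual action is elliptic is due to Dell'Antonio, D'Onofrio, and Ekeland [13]. The interior energy estimate adapts the comparison method of Hardt, Kinderlehrer, and Lin [14]. The forms needed here are proved below.

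The mechanism is easiest to see in the pumped DNSE,

$$i(\dot A_n+\gamma A_n)=\partial H/\partial A_n^* .$$

A nondegenerate minimum of $H$ persists at small $\gamma$, and all its perturbations decay at the rate $\gamma$. It then suffices to choose a pump for which the minimum contains vortices. This reasoning does not cover the original oscillators, because the DNSE omits their parametric resonances. We will replace $H$ by a functional of entire oscillations, whose minima are free of these resonances.

Let $\mathcal D$ be a bounded convex body, for example an ellipsoid, and let $D=\mathbb Z^3\cap N\mathcal D$, $N\ge2$. The pumped shell $\Gamma$ consists of the sites $n\in D$ for which the $3\times3\times3$ block centered at $n$ is not contained in $D$. With unit inductances and the capacitance $C(V)=1+V^2$, the circuit equations of [10] are

$$\dot Q_n+\gamma_CV_n=I_n,\qquad \dot I_n+\gamma_LI_n+V_n=\mathcal E_n(t), \tag{1}$$

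$$Q_n=V_n+\tfrac13V_n^3+c\sum_{n'}(V_n-V_{n'}). \tag{2}$$

Here $n'$ runs over the nearest neighbors of $n$ in $D$. The signals vanish outside $\Gamma$, and

$$\mathcal E_n=F\cos(\Omega t+\varphi_n),\qquad n\in\Gamma,\qquad \Omega=1+\delta\in(0,1). \tag{3}$$

We put $T=2\pi/\Omega$, $\tau=T/2$, and $\lambda=\Omega^{-2}>1$. Angular brackets denote the average over $T$, and $\|V\|^2=\langle V^2\rangle$.

The phase $\theta_n$ of a cell is defined by its first harmonic,

$$A_n=2\langle V_ne^{-i\Omega t}\rangle=|A_n|e^{i\theta_n},$$

and is chosen arbitrarily if $A_n=0$. As shown below, an isolated lossless cell has exactly one oscillation of minimal period $T$, up to a time shift. Its first harmonic has a modulus $a>0$. We denote by $u_\theta$ the shift with phase $\theta$. These oscillations form the resonant background.

Let $d_{nn'}=-d_{n'n}\in[-\pi,\pi]$ equal $\theta_{n'}-\theta_n$ modulo $2\pi$. The sum of $d$ around an elementary square of $D$ is $2\pi$ times an integer, the vorticity of that square. Draw a bond of the dual lattice through each square, with this multiplicity. These bonds form the vortex filaments.

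A *column* is the intersection of $D$ with a lattice line. Its ends $n_-$ and $n_+$ belong to $\Gamma$. The symbol $P_R$ denotes a lattice cube with $2R+1$ sites on a side, $R\ge1$. Finally, $B$ is the positive root of

$$\tfrac13B^3=(\lambda-1)B+\lambda F/\sqrt2. \tag{4}$$

The letter $K$ stands for positive constants that depend only on $c$, $\Omega$, $F$, and $\mathcal D$.

**Theorem.** *Let $c>0$, $0<\Omega<1$, $F>0$, the size $N$, and the real phases $\varphi_n$ be arbitrary. For every $\varepsilon>0$, there are $T$-periodic signals on $\Gamma$ that differ from (3) by less than $\varepsilon$, and numbers $\gamma_0,\kappa_0>0$, with the following property. If $0<\gamma_L<\gamma_0$ and $0\le\gamma_C\le\kappa_0\gamma_L$, then system (1), (2) has a $T$-periodic solution such that:*

*(a) It is exponentially asymptotically stable. For $\gamma_C=0$, all its Floquet exponents have the real part $-\gamma_L/2$.*

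*(b) For every cube $P_R$ whose concentric cube $P_{2R}$ lies in $D\setminus\Gamma$,*

$$\sum_{n\in P_R}\|V_n-u_{\theta_n}\|^2+\sum_{nn'\subset P_R}d_{nn'}^2\le KR\ln^2(2R). \tag{5}$$

*(c) Suppose also that $|\varphi_n-\varphi_{n'}|\le\pi/3$ for neighboring sites of $\Gamma$, and that*

$$\lambda aF>48\,cB^2. \tag{6}$$

*Then all vortex filaments are closed. Their linking numbers $m$ with the lines of the columns, directed from $n_+$ to $n_-$, satisfy*

$$\frac1{N^2}\sum_{\rm columns}\Big|m-\frac{\varphi_{n_+}-\varphi_{n_-}}{2\pi}\Big|\le K\ln^2N. \tag{7}$$

Condition (6) does not involve $N$. Since $B=O(F^{1/3})$ at large $F$, it can be met for every $c$ and $\Omega$.

Inequality (5) expresses the uniformity of the background. Of the roughly $8R^3$ cells of an interior cube, only $O(R\ln^2R)$ differ appreciably from the resonant oscillation. Every square with nonzero vorticity has a side with $|d|\ge\pi/2$, so the length of the filaments in the cube obeys the same bound.

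Inequality (7) forces vortices to be present. Take a linear pump phase $\varphi_n=kn_3$ with $0<k\le\pi/3$, as in [10]. The phase differences of the vertical columns add up to a quantity of order $kN^3$. Thus $m$ cannot vanish identically once $kN$ exceeds a sufficiently large multiple of $\ln^2N$. If $kN/\ln^2N\to\infty$, all but a vanishing fraction of these columns are encircled $(1+o(1))\,kH/2\pi$ times, where $H$ is the height of the column.

We begin the proof with the variational principle for the lossless system. Let $X$ be the space of functions with finite $\langle V^4\rangle$ that satisfy $V(t+\tau)=-V(t)$. On such functions, $-d^2/dt^2$ has a compact positive inverse $G$, which multiplies the $j$th harmonic ($j$ odd) by $\lambda/j^2$. For $V_n\in X$, put

$$s(V)=\big\langle \tfrac12V^2+\tfrac1{12}V^4-\tfrac12V\,GV\big\rangle,$$

$$S=\sum_n\big[s(V_n)+\langle V_n\,G\mathcal E_n\rangle\big]+\frac c2\sum_{nn'}\|V_n-V_{n'}\|^2, \tag{8}$$

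where each bond is counted once. The Euler–Lagrange equations are

$$Q_n=G(V_n-\mathcal E_n). \tag{9}$$

They give $\ddot Q_n+V_n=\mathcal E_n$, which is system (1) without losses. The quartic term makes $S$ coercive, and the only nonconvex term is weakly continuous. Hence $S$ attains its minimum.

The capacitance matrix $\mathsf C=\partial Q/\partial V$ is symmetric, and $\mathsf C\ge1$. Therefore $V$ is a smooth function of $Q$, and solutions of (9) are smooth in time. The second variation of $S$ is

$$q(v)=\langle v\cdot\mathsf Cv-v\cdot Gv\rangle .$$

A minimum may be degenerate, but a small change of the boundary signals removes this difficulty. For $0<\eta\le1$, let $V^\eta$ minimize the coercive functional

$$S-\frac\eta2\sum_{n\in\Gamma}\|GV_n\|^2 .$$

Then $V^\eta$ solves (9) with the signals $\mathcal E_n-\eta GV_n^\eta$ on $\Gamma$. Its second variation satisfies

$$q(v)\ge\eta\sum_{n\in\Gamma}\|Gv_n\|^2. \tag{10}$$

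Suppose that $q(v)=0$ for some $v\ne0$. By (10), $v$ vanishes on $\Gamma$. Since $q\ge0$, we also have $\mathsf Cv=Gv$. Choose a site $n$ with $v_n\not\equiv0$ and the largest coordinate $n_3$. It is not in $\Gamma$, so the site directly above it belongs to $D$. The equation at that site reduces to $-cv_n=0$, a contradiction. Thus $q$ is strictly positive at $V^\eta$.

The functions $V^\eta$ are bounded in $X$ uniformly in $\eta$. The correction to the signals therefore tends to zero uniformly in time, and the charges are bounded in $C^1$ by (9). Along some sequence $\eta\to0$, the functions $V^\eta$ converge uniformly to a minimizer $V^0$ of $S$.

We now show that $V^\eta$ has no parametric instability. Perturbations $y$ of the charges obey

$$\ddot y+W(t)y=0,\qquad W=\mathsf C^{-1}>0. \tag{11}$$

Because the capacitance is even in $V$, the matrix $W$ has the period $\tau$. Consider the forms

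$$h_\alpha(y)=\int_0^\tau\big(|\dot y|^2-y^*\cdot Wy\big)\,dt,\qquad y(\tau)=e^{i\alpha}y(0).$$

The form $h_\pi$ is positive definite. Indeed, let $y\ne0$ be real and antiperiodic, and put $v=Wy$. The inequality $q(v)>0$ reads $\langle v\cdot Gv\rangle<\langle y\cdot Wy\rangle$. Hence

$$\langle y\cdot Wy\rangle=\langle y\cdot v\rangle\le\|\dot y\|\,\langle v\cdot Gv\rangle^{1/2}<\|\dot y\|\,\langle y\cdot Wy\rangle^{1/2},$$

so $h_\pi(y)>0$. Real and imaginary parts of a complex $y$ contribute separately.

On the other hand, $h_0$ is negative on constant vectors, so it has at least $|D|$ negative eigenvalues. The ordered eigenvalues of $h_\alpha$ are continuous in $\alpha$. Each of the lowest $|D|$ therefore vanishes at some $\alpha_j\in(0,\pi)$.

The corresponding eigenfunctions are Floquet solutions of (11) with the multipliers $e^{i\alpha_j}$ over the time $\tau$. They can be chosen linearly independent: equal $\alpha_j$ give orthogonal eigenfunctions, and different $\alpha_j$ give different multipliers. With their complex conjugates, they form $2|D|$ independent solutions. Thus the monodromy matrix is diagonalizable, and all its eigenvalues lie on the unit circle and differ from $\pm1$. Only the inequalities $W>0$ and $h_\pi>0$ were used, so the size of $c$ plays no role.

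Next we switch on the damping. Let $\Phi$ be the evolution map of (1) over the time $\tau$, with the corrected signals. Antiperiodic solutions are the fixed points of $-\Phi$. Since $-1$ is not a multiplier, the implicit function theorem continues $V^\eta$ smoothly to small $\gamma_L$ and $\gamma_C$.

For $\gamma_C=0$, the linearized equation is $\ddot y+\gamma_L\dot y+Wy=0$. The substitution $y=e^{-\gamma_Lt/2}z$ gives

$$\ddot z+(W-\gamma_L^2/4)z=0 .$$

At small $\gamma_L$, both strict inequalities used above still hold for this equation. All multipliers of the damped system therefore have the modulus $e^{-\gamma_L\tau/2}$.

Now let $\gamma_C=\kappa\gamma_L$ with $0\le\kappa\le1$. Each lossless multiplier $\xi$ is semisimple. By first-order perturbation theory [15], it splits into the values

$$\xi\,[1+\gamma_L\beta+o(\gamma_L)],$$

uniformly in $\kappa$. Here $\beta$ runs over the eigenvalues of a matrix that is affine in $\kappa$. We have just found that $\operatorname{Re}\beta=-\tau/2$ at $\kappa=0$. By continuity, $\operatorname{Re}\beta<-\tau/4$ for $\kappa\le\kappa_0$. All multipliers then lie inside the unit circle, and Lyapunov's theorem gives statement (a).

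By taking first $\eta$ and then $\gamma_0$ small, we can place this attractor arbitrarily close to $V^0$. It remains to find the spatial structure of $V^0$.

Consider first a single cell. The minimum $s_0$ of $s$ on $X$ is negative, as small multiples of $\cos\Omega t$ show. A minimizer is thus a nonzero free oscillation, with a minimal period $T/j$. If $j>1$, replacing $V(t)$ by $V(t/j)$ multiplies $\langle V\,GV\rangle$ by $j^2$ and leaves the other terms of $s$ unchanged. This would lower $s$, so $j=1$.

The period of the free oscillation with charge amplitude $Q_*$ is

$$4\int_0^1\Big[2\int_x^1x'\,\sigma(x'Q_*)\,dx'\Big]^{-1/2}dx,\qquad \sigma(Q)=\frac VQ=\frac1{1+V^2/3}.$$

Since $\sigma'<0$ for $Q>0$, the period has a positive derivative in $Q_*$. The minimizers are therefore exactly the shifts $u_\theta$ of one oscillation. It changes sign twice per period, at instants $\tau$ apart, so $a>0$. Of the two linearized solutions $\dot Q$ and $\partial Q/\partial Q_*$, the second is not periodic. Hence the kernel of the second variation of $s$ at $u_0$ is spanned by $\dot u_0$.

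It follows that every $V\in X$ with phase $\theta$ satisfies

$$\|V-u_\theta\|^2\le K\,[s(V)-s_0]. \tag{12}$$

To see this, suppose otherwise. Then there are functions $u_0+v_j$ with phase zero and $s(u_0+v_j)-s_0=o(\|v_j\|^2)$. By quartic growth, they form a bounded minimizing sequence. A subsequence converges weakly to a minimizer. It also converges in mean square, because the convex terms of $s$ must converge separately. The limit has phase zero, so $v_j\to0$, and we may assume convergence almost everywhere. We have the identity

$$2[s(u_0+v_j)-s_0]=\langle g_jv_j^2\rangle-\langle v_j\,Gv_j\rangle,\qquad g_j=1+u_0^2+\tfrac23u_0v_j+\tfrac16v_j^2\ge1 .$$

Let $v$ be a weak limit of $v_j/\|v_j\|$. Compactness of $G$ and the bound $g_j\ge1$ give $\langle v\,Gv\rangle\ge1$. Lower semicontinuity gives $\langle(1+u_0^2)v^2\rangle\le\langle v\,Gv\rangle$. So $v$ is a nonzero multiple of $\dot u_0$. But the first harmonic of $v$ is real, while that of $\dot u_0$ is $i\Omega a$. This contradiction proves (12).

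We return to the array and write $V$ for $V^0$. Multiply (9) by $V_n$ and average, at the site where $\|V_n\|$ is largest. The coupling term is nonnegative there, so

$$\tfrac13\|V_n\|^4\le(\lambda-1)\|V_n\|^2+\lambda F\|V_n\|/\sqrt2 .$$

Consequently $\|V_n\|\le B$ at all sites, and likewise $\|u_\theta\|\le B$. The same multiplication at an arbitrary site now gives $\langle V_n^4\rangle\le K$.

For a set $P$ of sites, define

$$e(P)=\sum_{n\in P}[s(V_n)-s_0]+\frac c2\sum_{nn'\subset P}\|V_n-V_{n'}\|^2 .$$

Each term is nonnegative and at most $K$. The distance $\|u_\theta-u_{\theta'}\|$ is comparable to $|e^{i\theta}-e^{i\theta'}|$, since $u_0$ is smooth and $a>0$. Together with (12), this gives

$$\sum_{n\in P}\|V_n-u_{\theta_n}\|^2+\sum_{nn'\subset P}d_{nn'}^2\le Ke(P). \tag{13}$$

Inequality (13) holds for any functions in $X$, not only for minimizers.

To bound $e$, we compare $V$ with a trial state. Take a cube $P_r\subset D\setminus\Gamma$ with $r\ge2$, place its center at the origin, and write $|n|=\max_i|n_i|$. Let $b\le Kr^2$ be the value of $e$ on its surface $|n|=r$. For $n\ne0$, let $\bar n$ be a surface site nearest to $rn/|n|$. Put $w_0=0$ and

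$$w_n=\max\Big\{0,\,1-\frac{r-|n|}{\ell}\Big\}\,e^{i\theta_{\bar n}},\qquad 1\le\ell\le r/2 .$$

Variation of the first factor contributes at most $Kr^2/\ell$ to $\sum|w_n-w_{n'}|^2$. In the layer where $w\ne0$, the images of neighboring sites are joined by surface paths of bounded length, and each surface bond is used at most $K\ell$ times. By (13), variation of the second factor contributes at most $K\ell b$. With $\ell=\max\{1,\min(r/2,r/\sqrt b)\}$, we obtain

$$\sum_{nn'\subset P_r}|w_n-w_{n'}|^2\le Kr(1+\sqrt b). \tag{14}$$

For $|\zeta|<1/2$, let $\Pi_\zeta(w)$ be the point where the ray from $\zeta$ through $w$ meets the unit circle. This map fixes the circle. For two points of the unit disk at a distance $x=|w-w'|$,

$$|\Pi_\zeta(w)-\Pi_\zeta(w')|\le K\min\{1,\,x/|w-\zeta|\}.$$

The average of the square of this expression over $\zeta$ is at most

$$Kx^2\ln(4/x)\le K(x^2\ln r+r^{-3}),$$

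where the last step treats $x\ge r^{-2}$ and $x<r^{-2}$ separately. Sum over the bonds and use (14). For some $\zeta$, the phases $e^{i\vartheta_n}=\Pi_\zeta(w_n)$ then satisfy

$$\sum_{nn'\subset P_r}|e^{i\vartheta_n}-e^{i\vartheta_{n'}}|^2\le Kr\ln r\,(1+\sqrt b).$$

On the surface they coincide with $e^{i\theta_n}$.

Replace $V_n$ by $u_{\vartheta_n}$ for $|n|<r$. The new site terms of $e$ vanish. By (12), the mismatch between $V_n$ and $u_{\theta_n}$ on the surface costs at most $Kb\le Kr\sqrt b$. This replacement changes $S$ only through $e(P_r)$, and it cannot lower $S$. With $E_r=e(P_r)$ and $b\le E_r-E_{r-1}$, we conclude that

$$E_r\le Kr\ln r\,\big(1+\sqrt{E_r-E_{r-1}}\big).$$

Suppose now that $P_{2R}\subset D\setminus\Gamma$. For $R<r\le2R$, the prefactor is at most $Y=KR\ln(2R)$. If $E_R>2Y$, then $E_r/2\le Y\sqrt{E_r-E_{r-1}}$ for all these $r$, and hence

$$\frac1{E_{r-1}}-\frac1{E_r}\ge\frac{E_r-E_{r-1}}{E_r^2}\ge\frac1{4Y^2}.$$

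Summation gives $E_R\le4Y^2/R$. In either case,

$$e(P_R)\le KR\ln^2(2R). \tag{15}$$

There are finitely many cubes, and $e$ is continuous under uniform convergence. So (15) also holds for the attractor, with $K$ doubled. Together with (13), this proves statement (b).

For statement (c), we first show that the pump holds the boundary phases. Let $n\in\Gamma$, $f=\lambda F/2$, and $\chi=\theta_n-\varphi_n-\pi$. The part of $S$ that depends on $V_n$ is

$$s(V_n)-f|A_n|\cos\chi+\frac c2\sum_{n'}\|V_n-V_{n'}\|^2 .$$

As long as $\|V_n\|\le B$, the last term lies between $0$ and $12cB^2$. Compare the minimizer $V_n$ first with its own time shift having $\chi=0$, and then with $u_{\varphi_n+\pi}$. This gives

$$f|A_n|(1-\cos\chi)\le12cB^2,\qquad f|A_n|\cos\chi\ge fa-12cB^2 .$$

Condition (6) says that $fa>24cB^2$. Hence $A_n\ne0$ and $\cos\chi>1/2$. These strict inequalities persist for the attractor, which we consider from now on. We can thus choose real values of its phases such that

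$$|\theta_n-\varphi_n-\pi|<\pi/3,\qquad n\in\Gamma. \tag{16}$$

At the other sites, choose any real values of the phases. Define the integers

$$p_{nn'}=(\theta_{n'}-\theta_n-d_{nn'})/2\pi$$

on the bonds of $D$, and set $p=0$ on all other bonds of $\mathbb Z^3$. On a bond with both ends in $\Gamma$, (16) gives $|\theta_{n'}-\theta_n|<\pi$, so $p=0$. Any bond with $p\ne0$ therefore has an end in $D\setminus\Gamma$, and all squares containing it lie in $D$.

It follows that the sum of $-p$ around a square equals its vorticity if the square lies in $D$, and vanishes otherwise. In other words, the filaments are the boundary of a finite surface on the dual lattice, whose faces cross the bonds with the multiplicities $-p$. So the filaments are closed.

Their linking number with a line is the intersection number of this surface with the line. Thus $m=\sum p$, with the sum taken along the column from $n_-$ to $n_+$. By (16),

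$$\Big|m-\frac{\varphi_{n_+}-\varphi_{n_-}}{2\pi}\Big|\le\frac13+\frac1{2\pi}\sum_{\rm column}|d_{nn'}|. \tag{17}$$

It remains to sum $|d|$ over the array. Let $\rho_n$ be the distance, in the maximum norm, from $n$ to the nearest site outside $D\setminus\Gamma$. By convexity, at most $KN^2\rho$ sites of $D$ have $\rho_n\le\rho$, for any $\rho\ge1$.

For $R=1,2,4,\dots$, consider the layer $4R\le\rho_n<8R$. Take a maximal set of its sites with mutual distances at least $R$. There are at most $KN^2/R^2$ such sites. The cubes $P_R$ centered at them contain every bond with an end in the layer, and (5) applies to each cube.

By the Cauchy–Schwarz inequality, one cube contributes at most $KR^2\ln(2R)$ to $\sum|d|$. One layer therefore contributes at most $KN^2\ln(2R)$. There are $O(\ln N)$ layers, and the sites with $\rho_n<4$ add at most $KN^2$. Altogether,

$$\sum_{nn'\subset D}|d_{nn'}|\le KN^2\ln^2N .$$

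There are at most $KN^2$ columns, so summing (17) gives (7). This completes the proof.

The counting law can be compared with the simulations [10]. There, the domain was $x^2+y^2+2.5z^2<3$ and the pump phase was $3\pi z$. For the central column, the phase difference divided by $2\pi$ is $3\sqrt{1.2}\approx3.3$. The reported ordered structures had two, three, or four rings. This agreement is only suggestive, because the illustrated runs used varactors, a thinner pumped shell, and pump amplitudes well below the crude sufficient bound (6).

Some smallness of the damping is unavoidable. For a periodic solution and a set $U$ of unpumped sites, multiply the two equations (1) by $V_n$ and $I_n$, add, and average. The internal bonds cancel, leaving

$$\sum_{n\in U}\big(\gamma_C\|V_n\|^2+\gamma_L\|I_n\|^2\big)=c\sum_{n\in U,\;n'\notin U}\langle V_n\dot V_{n'}\rangle .$$

The left side is a volume term and the right side is a surface term. A cube of side $N$ can thus be filled with oscillations of a fixed amplitude only if $\gamma_L+\gamma_C=O(c/N)$.

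The theorem has several limits. The numbers $\gamma_0$ and $\kappa_0$ are not estimated and may depend on $N$. Coil losses are assumed to dominate, as in [9], whereas the runs of [10] had $\gamma_C=\gamma_L$. The waveform correction can be omitted only when the minimum of $S$ is known to be nondegenerate. The rings obtained here are stationary and may lie close to the pumped shell, so the leapfrogging seen in [10] is not described. Varactors are not covered: their asymmetry removes the half-period symmetry of (11) and allows the $1\to2$ decays discussed in [10].

Thus, closed vortex filaments on a resonant background exist as attractors of a fully nonlinear, boundary-pumped array. For symmetric capacitors, they exist at every coupling and every pump frequency below the linear resonance, and the number of rings is set by the phase difference of the pump.

---

[1] L. M. Pismen, *Vortices in Nonlinear Fields* (Clarendon, Oxford, 1999).

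[2] R. S. MacKay and S. Aubry, Nonlinearity **7**, 1623 (1994).

[3] T. Cretegny and S. Aubry, Phys. Rev. B **55**, R11929 (1997).

[4] D. E. Pelinovsky, P. G. Kevrekidis, and D. J. Frantzeskakis, Physica D **212**, 20 (2005).

[5] M. Lukas, D. Pelinovsky, and P. G. Kevrekidis, Physica D **237**, 339 (2008); arXiv:nlin/0610070.

[6] J. Cuevas, G. James, P. G. Kevrekidis, and K. J. H. Law, Physica D **238**, 1422 (2009).

[7] V. P. Ruban, Phys. Rev. E **100**, 012205 (2019).

[8] V. P. Ruban, arXiv:1910.07827.

[9] V. P. Ruban, Pis'ma Zh. Eksp. Teor. Fiz. **111**, 455 (2020); arXiv:2003.01398.

[10] V. P. Ruban, Pis'ma Zh. Eksp. Teor. Fiz. **112**, 554 (2020); arXiv:2009.08106.

[11] F. H. Clarke and I. Ekeland, Commun. Pure Appl. Math. **33**, 103 (1980).

[12] M. G. Krein, Am. Math. Soc. Transl., Ser. 2, **120**, 1 (1983) (Russian original, 1955).

[13] G. Dell'Antonio, B. D'Onofrio, and I. Ekeland, C. R. Acad. Sci. Paris, Sér. I **315**, 1413 (1992).

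[14] R. Hardt, D. Kinderlehrer, and F.-H. Lin, Ann. Inst. H. Poincaré, Anal. Non Linéaire **5**, 297 (1988).

[15] T. Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1966), Chap. II.
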